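\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Peano phenomenon in arbitrary dimension: Second order large
deviations through principal eigenvalues}
\author{Claude}
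\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A differential equation with $\gamma$-H\"older drift can have many solutions,
and the Freidlin--Wentzell action vanishes on all of them. For drifts with
isolated, asymptotically homogeneous singularities in any dimension, the paper
proves that the perturbation by noise of size $\ep$ satisfies a sample path
large deviation principle at the slower speed $\ep^{-2(1-\gamma)/(1+\gamma)}$.
A solution pays a principal eigenvalue for each unit of time that it rests at a
singular point. This eigenvalue is positive exactly when a deterministic
condition on the phase portrait holds. Earlier results covered one dimension and
gradients of homogeneous potentials. Here the drift need not be a gradient,
repelling or exactly homogeneous, and the noise may be multiplicative. Pointwise
asymptotics of the transition density are also obtained, as are the asymptotics
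of thin tubes around solutions when the singular set is not discrete.\\

\noindent{\bf AMS 2020 subject classifications:} 60F10, 60H10, 34F05, 60J60.\\

\noindent{\bf Keywords:} Peano phenomenon, zero noise limit, large deviations,
principal eigenvalue, weak convergence method.
\end{abstract}

\section{Introduction.}
Consider the small noise equation
\begin{align}\label{sde}
X^\ep_t=x_0+\int_0^t b(X^\ep_s)\,ds+\ep\int_0^t\sigma(X^\ep_s)\,dW_s,
\qquad x_0\in\R^d,
\end{align}
where $W$ is a $d$-dimensional Brownian motion, $\sigma$ is Lipschitz and
nondegenerate, and $b$ is H\"older continuous of order $\gamma\in(0,1)$. For
each $\ep>0$ it has a unique strong solution \cite{Ve}. The limiting equation
\begin{align}\label{ode}
\dot\varphi=b(\varphi),\qquad \varphi(0)=x_0,
\end{align}
may have a continuum of solutions. This is the Peano phenomenon, and the problem
is to find how likely $X^\ep$ is to follow each solution. The
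Freidlin--Wentzell theory \cite{FW}, which works at speed $\ep^{-2}$, gives no
answer, since every solution has zero action.

In one dimension the problem is well understood. Bafico and Baldi \cite{BB}
identified the limit of the law of $X^\ep$ at an isolated singular point.
Gradinaru, Herrmann and Roynette \cite{GHR} found a second exponential scale.
For $b(x)=\sgn(x)|x|^\gamma$, $\sigma=1$ and $x_0=0$, they showed that between
the two extremal solutions the density of $X^\ep_T$ satisfies
\begin{align}\label{ghr}
\lim_{\ep\to0}\ep^{2(1-\gamma)/(1+\gamma)}\log p^\ep(T,x)
=-\lambda_1\Big(T-\frac{|x|^{1-\gamma}}{1-\gamma}\Big),
\end{align}
where $\lambda_1$ is the ground state energy of a Schr\"odinger operator.
Herrmann \cite{He} treated a wider class of scalar drifts. The underlying space
and time scales were studied in \cite{DF}, and a renormalization group account
is given in \cite{EB}.

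Much less is known for $d\ge2$. The closest work is that of Bermolen,
Goicoechea and Le\'on \cite{BGL}, who obtain second order asymptotics when the
noise is additive and $b$ is the gradient of a homogeneous potential. Like
\cite{GHR}, they reduce the problem to a Schr\"odinger operator, and this uses
both the gradient form and exact scaling. Zero noise limits in several
dimensions are studied in \cite{DM,PP}, and limits of other random
regularizations in \cite{DMR}. Delarue and Maurelli \cite{DM} point to drifts
without a potential as an extension still to be made. To our knowledge, no
second order large deviation principle (LDP) has been available for such
drifts. Their solutions can spiral around a singular point, fall into it, and
leave and return infinitely often.

We prove this LDP for isolated singularities, with no hypothesis on the phase
portrait (Theorem \ref{th:ldp}). The rate of a solution $\varphi$ is
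$\int_0^T\Lambda(\varphi(t))\,dt$, where $\Lambda(x)$ is the generalized
principal eigenvalue of the operator obtained by magnifying \eqref{sde} around
$x$. Theorem \ref{th:pos} decides when $\Lambda(x)>0$, and Corollary
\ref{cor:dens} extends \eqref{ghr}. The same integral governs thin tubes around
$\varphi$ for a much larger class of drifts, including all semialgebraic
H\"older drifts (Theorem \ref{th:tube}). In that class it need not be the rate
function of an LDP (Example \ref{ex:line}).

The upper bound is proved by the weak convergence method \cite{DE,BD}, through
joint occupation measures of a controlled process and its control. For ergodic
diffusions such measures are tight because the drift points inward, as for
instance in \cite{GS}. Here the magnified diffusion is often transient, and the
difficulty is that a path could linger at distances from the singular point
which are invisible macroscopically but infinite after magnification. We handle
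this by a dichotomy. If the magnified drift has a nonzero solution bounded for
all times, then $\Lambda=0$ and there is nothing to prove. If it has none, a
doubling argument in the style of \cite{PQS} shows that the intermediate
distances take up a negligible amount of time.

Section \ref{sec:frame} contains the statements, the tools we quote, and
examples. Two properties of $\Lambda$ are proved in Section \ref{sec:rate}, and
the doubling estimates in Section \ref{sec:est}. Section \ref{sec:tight} gives
the upper bound. Section \ref{sec:lb} gives the lower bound and completes the
remaining proofs.\\

\noindent{\em Notation:} The horizon $T>0$ is fixed and $\|\cdot\|$ is the
uniform norm on $C([0,T],\R^d)$. The open ball of radius $L$ about the origin
is $D_L$, and $\Leb$ is Lebesgue measure on the time axis. Constants $C$ may
change from line to line and do not depend on $\ep$.

\section{Mathematical setting and preliminaries}\label{sec:frame}
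\subsection{Assumptions and main results}

\begin{condition}\label{c1}
There are $\gamma\in(0,1)$ and $K<\infty$ such that
\begin{enumerate}[(i)]
\item $|b(x)-b(y)|\le K|x-y|^\gamma$ for all $x,y\in\R^d$;
\item $\sigma:\R^d\to\R^{d\times d}$ is bounded and Lipschitz, and
$a=\sigma\sigma^T\ge K^{-1}\mathrm{Id}$;
\item for all $x,y\in\R^d$ the limit
$b_x(y)=\lim_{r\downarrow0}r^{-\gamma}\big(b(x+ry)-b(x)\big)$ exists.
\end{enumerate}
\end{condition}

We call $b_x$ the tangent field at $x$. By (i), the convergence in (iii) is
locally uniform in $y$. The field $b_x$ satisfies (i) and is positively
homogeneous of degree $\gamma$. It vanishes if $b$ is H\"older of a higher order
near $x$. For semialgebraic $b$, (iii) follows from (i) by a Puiseux expansion
in $r$.

Define the operator, acting on functions of $y$,
\[
\cL_xf(y)=\tfrac12\tr\big(a(x)D^2f(y)\big)+b_x(y)\cdot\nabla f(y).
\]
Let $\Lambda_L(x)$ be the principal Dirichlet eigenvalue of $-\cL_x$ in $D_L$.
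It is positive and decreasing in $L$, and we put
$\Lambda(x)=\lim_{L\to\infty}\Lambda_L(x)$. Let $\cS$ be the set of solutions
of \eqref{ode} on $[0,T]$, a nonempty compact subset of $C([0,T],\R^d)$, and
define
\begin{align}\label{rate}
I(\varphi)=\begin{cases}\int_0^T\Lambda(\varphi(t))\,dt,&\varphi\in\cS,\\
\infty,&\text{otherwise.}\end{cases}
\end{align}
The microscopic length $\rho$ and time $h$ are given by
\begin{align}\label{scales}
\beta=1-\gamma,\qquad \rho=\ep^{2/(1+\gamma)},\qquad h=\rho^\beta,
\qquad\text{so that}\qquad \ep^2h=\rho^2,\quad h\rho^\gamma=\rho .
\end{align}

\begin{theorem}\label{th:tube}
Under Condition \ref{c1}, for every $\varphi\in\cS$,
\[
\lim_{L\to\infty}\liminf_{\ep\to0}h\log\PP(\|X^\ep-\varphi\|\le L\rho)
=\lim_{L\to\infty}\limsup_{\ep\to0}h\log\PP(\|X^\ep-\varphi\|\le L\rho)
=-I(\varphi).
\]
\end{theorem}

For the LDP we require the singularities of order $\gamma$ to be isolated.

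\begin{condition}\label{c2}
There are a locally finite set $\Sigma\subset\R^d$ and $\gamma'\in(\gamma,1]$
such that $b$ is locally $\gamma'$-H\"older on $\R^d\setminus\Sigma$ and, for
each $z\in\Sigma$, $b_z$ is locally $\gamma'$-H\"older on $\R^d\setminus\{0\}$.
\end{condition}

In this case $\Lambda=0$ off $\Sigma$. A solution spends no time at a point
where $b\ne0$, so
\begin{align}\label{rate2}
I(\varphi)=\sum_{z\in\Sigma,\ b(z)=0}\Lambda(z)\Leb\{t\le T:\varphi(t)=z\},
\qquad\varphi\in\cS .
\end{align}

\begin{theorem}\label{th:ldp}
Under Conditions \ref{c1} and \ref{c2}, $\{X^\ep\}$ satisfies an LDP in
$C([0,T],\R^d)$ with speed $1/h=\ep^{-2(1-\gamma)/(1+\gamma)}$ and good rate
function $I$. That is, the sublevel sets of $I$ are compact, and for open $O$
and closed $F$,
\[
\liminf_{\ep\to0}h\log\PP(X^\ep\in O)\ge-\inf_OI,\qquad
\limsup_{\ep\to0}h\log\PP(X^\ep\in F)\le-\inf_FI .
\]
\end{theorem}

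Call a homogeneous field $B$ {\em isolating} if the only bounded solution of
$\dot y=B(y)$ on the whole real line is $y\equiv0$. This is the analogue of
Conley's notion of an isolated invariant set \cite{Co}.

\begin{theorem}\label{th:pos}
Assume Conditions \ref{c1} and \ref{c2}, and let $z\in\Sigma$. Then
$\Lambda(z)>0$ if and only if $b_z$ is isolating and the problem
$\dot y=b_z(y)$, $y(0)=0$, has a nonzero solution on $[0,\infty)$.
\end{theorem}

\begin{corollary}\label{cor:dens}
Under Conditions \ref{c1} and \ref{c2}, the continuous density $p^\ep(T,\cdot)$
of $X^\ep_T$ satisfies, for every $x\in\R^d$,
\[
\lim_{\ep\to0}h\log p^\ep(T,x)=-\inf\{I(\varphi):\varphi(T)=x\}.
\]
\end{corollary}

\begin{remark}
Every weak limit point of $X^\ep$ is concentrated on $\{I=0\}$. Hence it spends
no time at a point satisfying the criterion of Theorem \ref{th:pos}, whatever
$\sigma$ is. The theorems do not say how the limiting mass is divided among the
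solutions of zero rate.
\end{remark}

\subsection{Entropy representation and controlled processes}\label{sec:var}
We realize $W$ on the canonical Wiener space over $[0,T]$. Let $A$ be an event
of positive probability and $\QQ=\PP(\cdot\,|A)$. The relative entropy of $\QQ$
with respect to $\PP$ is $-\log\PP(A)$. By F\"ollmer's theorem \cite{Fo,Le},
there is an adapted process $u$ such that $\tilde W=W-\int_0^\cdot u_s\,ds$ is a
$\QQ$-Brownian motion and this entropy equals
$\frac12\EE_\QQ\int_0^T|u_s|^2ds$. Put $v=\sqrt h\,u$. By \eqref{scales}, under
$\QQ$,
\begin{gather}
X^\ep_t=x_0+\int_0^tb(X^\ep_s)\,ds+w_t,\qquad
w_t=\rho^\gamma\!\int_0^t\sigma(X^\ep_s)v_s\,ds
+\ep\!\int_0^t\sigma(X^\ep_s)\,d\tilde W_s,\label{ctrl}\\
\frac12\,\EE_\QQ\int_0^T|v_s|^2ds=-h\log\PP(A).\label{cost}
\end{gather}

\subsection{The eigenvalue problem}
We use the following facts from \cite[Chapters 3, 4]{Pi}. The eigenvalue
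$\Lambda_L(x)$ has an eigenfunction $\phi_L\in C^2(\overline{D_L})$, positive in
$D_L$ and zero on its boundary. The eigenvalue is continuous in the
coefficients, so $\Lambda$ is a Borel function. There is $U\in C^2(\R^d)$ with
\begin{align}\label{ground}
U>0,\qquad \cL_xU=-\Lambda(x)U .
\end{align}
Conversely, if $\cL_xU=-\mu U$ has a positive solution on $\R^d$, then
$\mu\le\Lambda(x)$.

We also use the quantitative support theorem \cite[Theorem I.8.5]{Ba}. Let $Z$
be an It\^o process with $|Z_0|\le1$. Suppose that its diffusion matrix lies
between $\kappa^{-1}\mathrm{Id}$ and $\kappa\,\mathrm{Id}$, and that its drift is
bounded by $\kappa$ while $|Z|<2$. Applying that theorem on successive unit
intervals gives $C=C(\kappa,d)$ such that
\begin{align}\label{supp}
\PP\big(\max_{[0,n]}|Z|<2,\ |Z_n|<1\big)\ge e^{-Cn},\qquad n=1,2,\dots
\end{align}

Let $Y$ be the diffusion generated by $\cL_x$. For $L\ge3$ put
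\begin{align}\label{pn}
p_n^-(x)=\inf_{|y|\le1}\PP_y\big(\max_{[0,n]}|Y|<L,\ |Y_n|<1\big),\qquad
p_n^+(x)=\sup_{|y|\le L}\PP_y\big(\max_{[0,n]}|Y|\le L\big).
\end{align}
These quantities are semicontinuous in the coefficients, hence Borel in $x$.

\begin{lemma}\label{lem:pn}
$\displaystyle-\Lambda_{L-1}(x)\le\liminf_{n\to\infty}\frac{\log p_n^-(x)}n
\le\limsup_{n\to\infty}\frac{\log p_n^+(x)}n\le-\Lambda_{L+1}(x)$.
\end{lemma}

\begin{proof}
If $\tau_R$ is the exit time from $D_R$, then
$\EE_y[\phi_R(Y_t);\tau_R>t]=e^{-\Lambda_Rt}\phi_R(y)$. Taking $R=L+1$ gives
the last inequality, since $\phi_{L+1}$ is bounded away from zero on
$\overline{D_L}$. Taking $R=L-1$ gives
$\PP_y(\tau_{L-1}>n-1)\ge ce^{-n\Lambda_{L-1}}$ for $|y|\le1$, with $c>0$. By
the support theorem, from $D_{L-1}$ the process reaches $D_1$ one unit of time
later without leaving $D_L$, with probability bounded away from zero. This gives
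the first inequality.
\end{proof}

Together with \eqref{supp}, the lemma shows that $\sup_x\Lambda_4(x)<\infty$.
In particular $I$ is finite on $\cS$.

\begin{example}\label{ex:grad}
Let $\sigma=\mathrm{Id}$, $x_0=0$ and $b=\nabla H$, where $H$ is homogeneous of
degree $1+\gamma$ and $C^2$ off the origin. Conjugation by $e^H$ shows that
$\Lambda(0)$ is the bottom of the spectrum of $-\frac12\Delta+V$, where
$V=\frac12(|\nabla H|^2+\Delta H)$. This is the setting of \cite{GHR,BGL}. For
$b(x)=|x|^{\gamma-1}x$, a solution waits until some time $\tau$ and then leaves
along a ray, with $|\varphi(t)|^\beta=\beta(t-\tau)$. The limit in Corollary
\ref{cor:dens} is therefore $-\Lambda(0)(T-|x|^\beta/\beta)$ for
$|x|^\beta\le\beta T$, in agreement with \eqref{ghr}.
\end{example}

\begin{example}
Suppose that $b_z(y)=|y|^{\gamma-1}Ay$ for a matrix $A$. Off the origin, the
orbits of $b_z$ are those of $\dot y=Ay$. Thus $b_z$ is isolating exactly when
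$A$ has no eigenvalue on the imaginary axis, and a solution leaves the origin
exactly when $A$ has an eigenvalue with positive real part. By Theorem
\ref{th:pos}, $\Lambda(z)>0$ exactly when both hold. This includes unstable foci
and saddles.
\end{example}

\begin{example}\label{ex:line}
Condition \ref{c2} cannot be omitted from Theorem \ref{th:ldp}. Take $d=2$,
$\sigma=\mathrm{Id}$, $x_0=0$ and $b(x)=(|x_2|^\gamma,\sgn(x_2)|x_2|^\gamma)$.
On the line, let $H(s)=|s|^{1+\gamma}/(1+\gamma)$ and let $V$ be as in Example
\ref{ex:grad}. Let $E(\theta)$ and $\chi_\theta>0$ be the ground state energy
and normalized ground state of
$-\frac12\partial_s^2+V+\theta|s|^\gamma$. The function
$U(y)=e^{-\theta y_1-H(y_2)}\chi_\theta(y_2)$ satisfies
$\cL_0U=-(E(\theta)-\theta^2/2)U$. Since
$E'(0)=\int|s|^\gamma\chi_0^2\,ds>0$, it follows that $\Lambda(0)>E(0)$.

On the other hand, the first coordinate of $X^\ep$ is small when the second
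coordinate and the independent process $\ep W^1$ are small. Theorem
\ref{th:ldp} for the second coordinate therefore gives
$\liminf h\log\PP(\|X^\ep\|\le\delta)\ge-E(0)T$ for every $\delta>0$. But
$\inf_{\|\varphi\|\le\delta}I(\varphi)\to\Lambda(0)T$ as $\delta\to0$, so the
upper bound with rate $I$ fails.
\end{example}

\section{Properties of the rate function}\label{sec:rate}
In this section $z$ is fixed, and we write $\cL$, $\Lambda$, $B$, $\sigma$ for
$\cL_z$, $\Lambda(z)$, $b_z$, $\sigma(z)$. The first lemma is a form of the
Donsker--Varadhan inequality \cite{DV} which needs no moments in the space
variable.

\begin{lemma}\label{lem:dv}
Let $R(dy\,dv)$ be a finite measure on $\R^d\times\R^d$ such that
$\int|v|^2dR<\infty$ and
\begin{align}\label{stat}
\int\big(\cL f(y)+\sigma v\cdot\nabla f(y)\big)\,dR=0,\qquad f\in C_c^2(\R^d).
\end{align}
Then $\frac12\int|v|^2dR\ge\Lambda\,R(\R^d\times\R^d)$.
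\end{lemma}

\begin{proof}
Take $U$ from \eqref{ground}. For $\eta>0$ let $g(s)=\eta+s/(1+\eta s)$ and
$f=\log g(U)$. Then $f$ is bounded, and the concavity of $g$ gives
\[
\cL f+\tfrac12|\sigma^T\nabla f|^2=\frac{\cL(g(U))}{g(U)}\le-\Lambda q_\eta,
\qquad q_\eta=\frac{Ug'(U)}{g(U)}\ge0 .
\]
Let $\zeta(y)=\zeta_1(y/n)$, where $\zeta_1\in C_c^\infty(\R^d,[0,1])$ equals
one near the origin. Completing the square in $\zeta\sigma^T\nabla f$, we get
\[
(\cL+\sigma v\cdot\nabla)(\zeta^2f)\le-\Lambda q_\eta\zeta^2
+\tfrac12|\zeta v+2\sigma^T\nabla\zeta|^2
+f\,(\cL+\sigma v\cdot\nabla)(\zeta^2).
\]
The left side integrates to zero by \eqref{stat}. Since $|B(y)|\le K|y|^\gamma$,
we have $|\cL(\zeta^2)|\le Cn^{\gamma-1}$, and also $|\nabla\zeta|\le C/n$.
Letting $n\to\infty$ gives $\Lambda\int q_\eta\,dR\le\frac12\int|v|^2dR$.
Finally $q_\eta\to1$ pointwise as $\eta\to0$, and Fatou's lemma applies.
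\end{proof}

\begin{lemma}\label{lem:zero}
Assume Conditions \ref{c1} and \ref{c2}, and let $z\in\Sigma$. If $B$ is not
isolating, then $\Lambda=0$.
\end{lemma}

\begin{proof}
Let $\psi$ be a bounded solution of $\dot y=B(y)$ on $\R$ with $\psi(0)\ne0$.
Its dilates $\psi_\lambda(t)=\lambda\psi(t/\lambda^\beta)$ are also solutions.
We claim that for every $R_0>0$ there is $R_1$ with the following property:
there are solutions $\xi:[0,t]\to\{|y|\ge R_0\}$, with $t$ arbitrarily large,
such that $|\xi(0)|\vee|\xi(t)|\le R_1$.

If $|\psi|$ is bounded away from zero on $[0,\infty)$ or on $(-\infty,0]$, we
restrict one sufficiently large dilate to long subintervals of that half-line.
Otherwise, for large $\lambda$, the component of $\{|\psi_\lambda|>R_0\}$
containing $0$ is a bounded interval. Its length is at least a fixed multiple of
$\lambda^\beta$, and $|\psi_\lambda|=R_0$ at its endpoints. This proves the
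claim.

Fix $L\ge1$. By Condition \ref{c2} and homogeneity,
$|B(y+e)-B(y)|\le C|e|^{\gamma'}|y|^{\gamma-\gamma'}$ for $|e|\le|y|/2$. Choose
$R_0\ge4L$ so that this bound is at most $1/L$ when $|y|\ge R_0$ and $|e|\le2L$.
Take $\xi$ as in the claim, and start the diffusion $Y$ generated by $\cL$ at
$\xi(0)$. The process $Z_s=(Y_{L^2s}-\xi(L^2s))/L$ has diffusion matrix $a(z)$,
and its drift is at most one while $|Z|<2$. Continuing it without drift after
time $t/L^2$, we get from \eqref{supp} that
\[
\PP(|Y_t|\le R_1+2L)\ge e^{-C(1+t/L^2)},
\]
with $C$ independent of $L$ and $t$. By \eqref{ground}, $e^{\Lambda s}U(Y_s)$ is
a positive supermartingale. Hence the same probability is at most
$C'e^{-\Lambda t}$, with $C'$ independent of $t$. Letting $t\to\infty$ gives
$\Lambda\le C/L^2$, and $L$ is arbitrary.
\end{proof}

\section{Estimates near a singular point}\label{sec:est}
Throughout this section Condition \ref{c1} holds, $b(z)=0$, and $b_z$ is
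isolating. We translate so that $z=0$. The {\em forcing} of a continuous path
$\psi$ is $w(s)=\psi(s)-\int^sb(\psi(r))\,dr$, defined up to an additive
constant.

\begin{lemma}\label{lem:double}
There are $\delta\in(0,1)$ and $M<\infty$ with the following property. Let
$0<r\le\delta$, and let $\psi$ be continuous on $J=[t-Mr^\beta,t+Mr^\beta]$ with
$|\psi(t)|=r$. If the forcing of $\psi$ has oscillation at most $\delta r$ on
$J$, then $\max_J|\psi|>2r$. If $b=b_0$, this holds for all $r>0$.
\end{lemma}

\begin{proof}
Suppose the property fails for $\delta=1/n$ and $M=n$, for every $n\ge2$, with
data $\psi_n,t_n,r_n$. The paths $\xi_n(s)=\psi_n(t_n+r_n^\beta s)/r_n$ satisfy
$|\xi_n(0)|=1$ and, for $|s|\le n$,
\[
|\xi_n(s)|\le2,\qquad
\Big|\xi_n(s)-\xi_n(0)-\int_0^sr_n^{-\gamma}b(r_n\xi_n(s'))\,ds'\Big|\le\frac1n .
\]
The integrands are bounded, so a subsequence of $\xi_n$ converges locally
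uniformly. Since $r_n\to0$, the limit is a bounded nonzero solution of
$\dot y=b_0(y)$ on $\R$, a contradiction. The last assertion follows by scaling.
\end{proof}

Put $M'=M/(1-2^{-\beta})$. For $0<r\le\delta$ and $\psi\in C([0,T],\R^d)$ define
\[
G_r(\psi)=\big\{t\in[M'r^\beta,T-M'r^\beta]:\ |\psi(s)|<r
\text{ whenever }|s-t|\le M'r^\beta\big\}.
\]
For each $t$ the set $\{\psi:t\in G_r(\psi)\}$ is open. By Fatou's lemma,
$\psi\mapsto\Leb G_r(\psi)$ is lower semicontinuous. The next lemma turns this
macroscopic closeness to the origin into microscopic closeness.

\begin{lemma}\label{lem:loc}
For every $\kappa<\infty$ there is $L=L(\kappa)$ such that the following holds
for all $\rho>0$ and $0<r\le\delta$. If $t\in G_r(\psi)$ and the forcing of
$\psi$ satisfies
\begin{align}\label{wbd}
|w(s)-w(t)|\le\kappa\,(\rho+\rho^\gamma|s-t|),\qquad s\in[0,T],
\end{align}
then $|\psi(t)|<L\rho$.
\end{lemma}

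\begin{proof}
Choose $L$ with $2\kappa(L^{-1}+M'L^{-\gamma})\le\delta$. Suppose that
$r_0=|\psi(t)|\ge L\rho$, and put $r_k=2^kr_0$. We construct times $t_k$ such
that
\[
|\psi(t_k)|=r_k<r,\qquad|t_k-t|\le M\sum_{j<k}r_j^\beta ,
\]
starting from $t_0=t$. Given $t_k$, the interval
$J=[t_k-Mr_k^\beta,t_k+Mr_k^\beta]$ lies within distance $M'r_k^\beta$ of $t$.
Hence $J\subset[0,T]$ and $|\psi|<r$ on $J$. By \eqref{wbd}, the oscillation of
$w$ on $J$ is at most
\[
2\kappa\big(\rho/r_k+M'(\rho/r_k)^\gamma\big)r_k\le\delta r_k .
\]
Lemma \ref{lem:double} and continuity provide $t_{k+1}\in J$ with
$|\psi(t_{k+1})|=2r_k$. Thus $r_k<r$ for all $k$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:rest}
For $\varphi\in\cS$,
\[
\Leb\{\varphi=0\}=\lim_{r\to0}\Leb G_r(\varphi)
=\sup_{0<r\le\delta}\Leb G_r(\varphi).
\]
In particular, $\varphi\mapsto\Leb\{\varphi=0\}$ is lower semicontinuous on
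$\cS$.
\end{lemma}

\begin{proof}
The forcing of $\varphi$ is constant, so Lemma \ref{lem:loc} applies for every
$\rho$. This gives $G_r(\varphi)\subset\{\varphi=0\}$. Next,
$|\dot\varphi|\le K|\varphi|^\gamma$ implies
$|\varphi(s)|^\beta\le K\beta\operatorname{dist}(s,\{\varphi=0\})$. If
$t\in(0,T)$ is a Lebesgue density point of $\{\varphi=0\}$, this distance is
$o(r^\beta)$ as $r\to0$, uniformly for $|s-t|\le M'r^\beta$. Hence
$t\in G_r(\varphi)$ for all small $r$, and dominated convergence finishes the
proof.
\end{proof}

For the controlled process, \eqref{wbd} holds at most times.

\begin{lemma}\label{lem:max}
With $w$ as in \eqref{ctrl}, let $\kappa_t$ be the smallest $\kappa$ for which
\eqref{wbd} holds. Then
$\EE_\QQ\int_0^T\kappa_t^2\,dt\le C\big(1+\EE_\QQ\int_0^T|v_s|^2ds\big)$.
\end{lemma}

\begin{proof}
The contribution of the drift part of $w$ to $\kappa_t$ is at most a constant
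times the Hardy--Littlewood maximal function of $|v|1_{[0,T]}$ at $t$. The
maximal operator is bounded on $L^2(\R)$. For the martingale part $N$, Doob's
inequality and \eqref{scales} give
\[
\EE_\QQ\sup_{s\in[0,T],\,|s-t|\le2^kh}|N_s-N_t|^2\le C\ep^22^kh=C2^k\rho^2 .
\]
Since $\rho+\rho^\gamma|s-t|=\rho(1+|s-t|/h)$, its contribution to
$\EE_\QQ\kappa_t^2$ is at most $C\sum_{k\ge0}2^k4^{-k}$.
\end{proof}

\section{Tightness and the upper bound}\label{sec:tight}

\begin{proposition}\label{prop}
Assume Condition \ref{c1}. Let $\Sigma_0$ be a finite set of zeros of $b$ whose
tangent fields are isolating. Along a sequence $\ep\to0$, let $A_\ep$ be events
with $-h\log\PP(A_\ep)\to c<\infty$, and put $\QQ_\ep=\PP(\cdot\,|A_\ep)$. Then,
along a subsequence, $X^\ep$ under $\QQ_\ep$ converges in law to a random element
$\bar X$ of $\cS$. Moreover there are finite measures $R_z$ on $\R^d\times\R^d$,
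$z\in\Sigma_0$, such that
\begin{enumerate}[(i)]
\item $\frac12\sum_{z\in\Sigma_0}\int|v|^2dR_z\le c$;
\item $R_z$ satisfies \eqref{stat} with $\cL_z$ and $\sigma(z)$;
\item $R_z(\R^d\times\R^d)\ge\EE\Leb\{\bar X=z\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{ctrl} and \eqref{cost}, $\|w\|\to0$ in probability. Gronwall's
inequality and the Arzel\`a--Ascoli theorem show that the laws of $X^\ep$ are
tight and that their limit points are carried by $\cS$.

Put $Y^z_t=(X^\ep_t-z)/\rho$ and define measures of total mass $T$ by
\[
\int g\,dR^\ep_z=\EE_{\QQ_\ep}\int_0^Tg(Y^z_t,v_t)\,dt .
\]
Pass to a subsequence along which $X^\ep$ converges in law and each $R^\ep_z$
converges vaguely to a measure $R_z$. The second moments in $v$ are bounded.
Therefore $\int g\,dR^\ep_z\to\int g\,dR_z$ for every continuous $g$ that has
compact support in $y$ and at most linear growth in $v$.

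For fixed $L$ and small $\ep$, the sets $\{t:|Y^z_t|<L\}$, $z\in\Sigma_0$, are
disjoint. Hence $\frac12\sum_z\int_{\{|y|<L\}}|v|^2dR^\ep_z\le c+o(1)$. Letting
$\ep\to0$ and then $L\to\infty$ proves (i).

For $f\in C_c^2(\R^d)$, It\^o's formula and \eqref{scales} give
\begin{multline*}
h\,\EE_{\QQ_\ep}\big[f(Y^z_T)-f(Y^z_0)\big]\\
=\int\Big(\tfrac12\tr\big(a(z+\rho y)D^2f(y)\big)
+\big(\rho^{-\gamma}b(z+\rho y)+\sigma(z+\rho y)v\big)\cdot\nabla f(y)\Big)
\,dR^\ep_z .
\end{multline*}
The left side tends to zero, and the coefficients converge locally uniformly
because $b(z)=0$. This proves (ii).

For (iii), use the sets $G_r$ centered at $z$. Fix $\kappa$ and let
$L=L(\kappa)$. Lemmas \ref{lem:loc} and \ref{lem:max} and Markov's inequality
give
\[
R^\ep_z(D_L\times\R^d)\ge\EE_{\QQ_\ep}\Leb G_r(X^\ep)-C\kappa^{-2}.
\]
The upper limit of the left side is at most $R_z(\R^d\times\R^d)$. Since
$\Leb G_r$ is lower semicontinuous,
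\[
R_z(\R^d\times\R^d)\ge\EE\Leb G_r(\bar X)-C\kappa^{-2}.
\]
Now let $\kappa\to\infty$, then $r\to0$, and apply Lemma \ref{lem:rest}.
\end{proof}

\subsection{LDP upper bound -- Theorem \ref{th:ldp}}
Let $\Sigma_0$ consist of the points $z\in\Sigma$ with $b(z)=0$ and
$\Lambda(z)>0$ that are visited by some element of $\cS$. This set is finite
because $\cS$ is bounded. By Lemma \ref{lem:zero}, the tangent fields at its
points are isolating. By \eqref{rate2} and Lemma \ref{lem:rest}, $I$ is lower
semicontinuous on the compact set $\cS$, so it is a good rate function.

Let $F$ be closed and $c=-\limsup_{\ep\to0}h\log\PP(X^\ep\in F)$. We may assume
that $c<\infty$. Apply Proposition \ref{prop} to $A_\ep=\{X^\ep\in F\}$ along a
sequence attaining the upper limit. Then $\bar X\in F$ almost surely, and Lemma
\ref{lem:dv} gives
\[
c\ \ge\ \frac12\sum_{z\in\Sigma_0}\int|v|^2dR_z
\ \ge\ \sum_{z\in\Sigma_0}\Lambda(z)\,\EE\Leb\{\bar X=z\}
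\ =\ \EE I(\bar X)\ \ge\ \inf_FI .
\]
This is the upper bound. \qed

\section{LDP lower bound and consequences}\label{sec:lb}
An open set containing $\varphi$ contains the tube
$\{\psi:\|\psi-\varphi\|\le L\rho\}$ for all small $\ep$. The lower bound in
Theorem \ref{th:ldp} therefore follows from Theorem \ref{th:tube}.

\subsection{Proof of Theorem \ref{th:tube}}
Extend $\varphi$ to a solution on $[0,\infty)$, and fix $L\ge5$ and an integer
$n\ge1$. Divide time into blocks of length $nh$, and let $t_\ep$ be the left
endpoint of the block containing $t$. On that block the process
$Z_s=\rho^{-1}(X^\ep_{t_\ep+hs}-\varphi(t_\ep+hs))$, $0\le s\le n$, solves
\begin{align}\label{block}
dZ_s=B_\ep(t_\ep+hs,Z_s)\,ds+\sigma\big(\varphi(t_\ep+hs)+\rho Z_s\big)\,dW'_s .
\end{align}
Here $W'$ is a Brownian motion and
\[
B_\ep(t,y)=\rho^{-\gamma}\big(b(\varphi(t)+\rho y)-b(\varphi(t))\big),
\qquad|B_\ep(t,y)|\le K|y|^\gamma .
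\]
Define $\pi^\pm_\ep(t)$ by the two expressions in \eqref{pn}, with the solution
of \eqref{block} in place of $Y$. By \eqref{supp},
$e^{-Cn}\le\pi^-_\ep\le\pi^+_\ep\le1$. The Markov property at the endpoints of
the blocks gives
\begin{align}\label{sandwich}
\frac1n\int_0^{T+nh}\log\pi^-_\ep(t)\,dt
\le h\log\PP(\|X^\ep-\varphi\|\le L\rho)
\le\frac1n\int_0^{T-nh}\log\pi^+_\ep(t)\,dt .
\end{align}

We next freeze the coefficients on a block. Consider the separable Banach space
of continuous vector fields $g$ with $g(y)=o(|y|)$ at infinity, normed by
$|g|_*=\sup_y|g(y)|/(1+|y|)$. By Condition \ref{c1},
$B_\ep(t,\cdot)\to b_{\varphi(t)}$ in this space for every $t$, and the norms
are uniformly bounded. Set
\[
e_\ep(t)=\frac1{nh}\int_{t_\ep}^{t_\ep+nh}
|B_\ep(s,\cdot)-b_{\varphi(t)}|_*\,ds .
\]
For $nh\le1$, with the convention $b_{\varphi(t)}=0$ for $t<0$,
\[
\int_0^Te_\ep(t)\,dt\le\int_0^{T+1}|B_\ep(s,\cdot)-b_{\varphi(s)}|_*\,ds
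+2\sup_{|s|\le nh}\int_0^T|b_{\varphi(t+s)}-b_{\varphi(t)}|_*\,dt .
\]
Both terms tend to zero, the first by dominated convergence and the second by
continuity of translations in $L^1$. So every sequence $\ep\to0$ has a
subsequence along which $e_\ep(t)\to0$ for almost every $t\le T$.

Fix such a $t$, and start \eqref{block} from points $y_\ep\to y$. The laws of
$Z$ are tight. Every limit point solves the martingale problem for
$\cL_{\varphi(t)}$ started at $y$, which is well posed. The event defining
$p_n^-$ is open and the event defining $p_n^+$ is closed, so
\[
\liminf\pi^-_\ep(t)\ge p^-_n(\varphi(t)),\qquad
\limsup\pi^+_\ep(t)\le p^+_n(\varphi(t)).
\]
By \eqref{sandwich} and Fatou's lemma, all limit points of
$h\log\PP(\|X^\ep-\varphi\|\le L\rho)$ lie between
\[
\frac1n\int_0^T\log p_n^-(\varphi(t))\,dt\qquad\text{and}\qquad
\frac1n\int_0^T\log p_n^+(\varphi(t))\,dt .
\]
The functions $n^{-1}\log p_n^\pm$ are bounded uniformly in $n$. Letting
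$n\to\infty$ and using Lemma \ref{lem:pn}, we find that the limit points lie
between $-\int_0^T\Lambda_{L-1}(\varphi(t))\,dt$ and
$-\int_0^T\Lambda_{L+1}(\varphi(t))\,dt$. Both tend to $-I(\varphi)$ as
$L\to\infty$. \qed

\subsection{Proof of Theorem \ref{th:pos}}
The statement involves only $B=b_z$ and $\sigma(z)$. We may therefore take
$b=B$, $\sigma$ constant and $x_0=0$. Conditions \ref{c1} and \ref{c2} then hold
with $\Sigma=\{0\}$. Write $\Lambda=\Lambda(0)$, and let $Y$ be the solution of
\eqref{sde} with $\ep=1$. By scaling, $X^\ep$ has the law of
$(\rho Y_{t/h})_{t\ge0}$.

Suppose that $\Lambda>0$. Then $B$ is isolating by Lemma \ref{lem:zero}. The
upper bound of Theorem \ref{th:ldp} for the whole path space gives $\inf I=0$.
Since $I(0)=\Lambda T>0$, the set $\cS$ contains a nonzero solution.

Conversely, suppose that $B$ is isolating and that a nonzero solution $\varphi$
starts from the origin. After a dilation, $|\varphi(t_0)|=2$ for some $t_0>0$.
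We first show that $X^\ep$ does not tend to zero. Extend $Y$ and its forcing
$w=\sigma W$ by zero to negative times. Take $\delta,M,M'$ from Section
\ref{sec:est}, and let $E$ be the event that
\[
\max_{[0,t_0]}|Y|\ge1\qquad\text{and}\qquad
\max_{s\le t_0+M'2^{k\beta}}|w_s|\le\delta2^{k-1}\quad\text{for all }k\ge0 .
\]
By Girsanov's theorem, $Y$ is uniformly close to $\varphi$ on $[0,t_0]$ with
positive probability. Since $w=Y-\int_0^\cdot B(Y_s)\,ds$, sufficient closeness
gives the first requirement and $|w|\le\delta/4$ on $[0,t_0]$. The later
increments of $w$ are independent of this event. With positive probability they
satisfy $|w_{t_0+s}-w_{t_0}|\le\delta2^{k-2}$ for $s\le M'2^{k\beta}$ and all
$k$, because this boundary is positive and grows faster than linearly in $s$.
Hence $\PP(E)>0$.

Let $\tau_k$ be the first time at which $|Y|=2^k$. On $E$ we have
$\tau_0\le t_0$. If $\tau_k\le t_0+M\sum_{j<k}2^{j\beta}$, then Lemma
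\ref{lem:double} applies at time $\tau_k$ with $r=2^k$. As $|Y|\le2^k$ before
$\tau_k$, it gives $\tau_{k+1}\le\tau_k+M2^{k\beta}$. By induction,
$\tau_k\le(t_0+M')2^{k\beta}$ on $E$ for all $k$. Take $T=t_0+M'$. Along the
sequence of $\ep$ for which $\rho=2^{-k}$, we obtain
\begin{align}\label{escape}
\PP(\|X^\ep\|\ge1)\ge\PP(E)>0 .
\end{align}

Now assume that $\Lambda=0$. By Theorem \ref{th:tube} and a diagonal argument,
there are $\eta_\ep\to0$ with $h\log\PP(\|X^\ep\|\le\eta_\ep)\to0$. Apply
Proposition \ref{prop} to these events, with $c=0$ and $\bar X=0$. The measure
$R_0$ is nonzero and is carried by $\{v=0\}$. Its normalized first marginal
$\mu$ thus satisfies $\int\cL_0f\,d\mu=0$ for all $f\in C_c^2(\R^d)$. By
Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}, $\mu$ is a stationary
distribution of $Y$.

A nondegenerate diffusion with a stationary distribution obeys the ergodic
theorem from every starting point \cite[Chapter 4]{Kh}. So for each $\eta>0$,
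the fraction of $[0,T/h]$ on which $|Y|>\eta/\rho$ tends to zero almost surely.
The laws of $X^\ep$ are tight, and it follows that each limit point is
identically zero. This contradicts \eqref{escape}, and therefore $\Lambda>0$.
\qed

\subsection{Proof of Corollary \ref{cor:dens}}
Let $\varphi$ be any solution of $\dot\varphi=b(\varphi)$ defined near $T$ with
$\varphi(T)=x$. Put
\[
q(s,y)=\rho^d\,p^\ep\big(T+hs,\varphi(T+hs)+\rho y\big),\qquad|s|<2 .
\]
Then $q$ solves the Fokker--Planck equation of \eqref{block}, with $T$ in place
of $t_\ep$. Because $a$ is Lipschitz, this is a uniformly parabolic equation in
divergence form whose coefficients are bounded on $D_{2L}$, uniformly in $\ep$.
The parabolic Harnack inequality (\cite{AS}; see also \cite[Chapter 8]{BKRS})
gives
\begin{align}\label{harnack}
C_L^{-1}\int_{D_L}q(-1,y)\,dy\le\rho^d\,p^\ep(T,x)\le C_L\int_{D_L}q(1,y)\,dy .
\end{align}
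The factor $\rho^d$ is immaterial, since $h\log\rho\to0$.

If $\varphi$ extends an element of $\cS$, the first integral in \eqref{harnack}
is at least $\PP(\|X^\ep-\varphi\|\le L\rho)$. Theorem \ref{th:tube} then gives
$\liminf h\log p^\ep(T,x)\ge-I(\varphi)$.

For the reverse bound, let $F_\eta$ be the closed set of paths on $[0,T+1]$ that
come within distance $\eta$ of $x$ during $[T,T+\eta]$. For fixed
$\eta\in(0,1)$ and small $\ep$, the last integral in \eqref{harnack} is at most
$\PP(X^\ep\in F_\eta)$. Apply Theorem \ref{th:ldp} on $[0,T+1]$. As
$\eta\downarrow0$ the sets $F_\eta$ decrease to $\{\psi:\psi(T)=x\}$. Since the
rate function is good, its infimum over $F_\eta$ increases to its infimum over
that set, which is at least $\inf\{I(\varphi):\varphi(T)=x\}$. \qed

\end{document}
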